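\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\A}{{\rm A}}
\newcommand{\M}{{\rm M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}
\newenvironment{proof}{\noindent{\sl Proof}.}{\hfill$\square$\medskip}

\begin{document}

\title{Dessins of type $(3,2,p)$ and degree $p$ or $p+1$, \\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jones and Zvonkin on the monodromy groups of dessins of type $(3,2,p)$ and degree $p$ or $p+1$, where $p$ is prime, including its existence and enumeration statements. A recurrence in a finite field replaces the character theory of the groups $\PSL_n(q)$. It also proves their conjecture that every such group of prime degree $p=(q^n-1)/(q-1)>3$ occurs. Like the original proof, ours starts from the classification of primitive permutation groups containing a cycle.
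\end{abstract}

\section{Introduction}

The ten plane trees drawn by Klein~\cite{Kle79} in 1879 are, in today's language, the dessins d'enfants of type $(3,2,11)$ and degree $11$. Two of them have monodromy group $\PSL_2(11)$, and eight have $\A_{11}$. Jones and Zvonkin~\cite{JZ} replaced $11$ with an arbitrary prime $p$, and allowed the degree to be $p$ or $p+1$. Their main result, stated in two parts as \cite[Theorems~10.13 and~12.5]{JZ}, lists the possible monodromy groups. In degree $p$ they are $\A_p$, $\PSL_2(11)$ and the groups $\PSL_n(q)$ with $p=(q^n-1)/(q-1)$. In degree $p+1$ they are $\A_{p+1}$, $\PSL_2(p)$, $\AGL_n(2)$, $\M_{12}$ and $\M_{24}$. They decided for which $p$ each group occurs, and counted or estimated the dessins. The exception was $\PSL_n(q)$ with $n>3$ and $q>2$, where existence was left as \cite[Conjecture~10.12]{JZ}.

Most of the work in their proof concerns the projective groups. The cases $n=2$, $n=3$ and $q=2$ use, respectively, the character table of $\SL_2(q)$, that of $\SL_3(q)$ (in three subcases), and estimates for the characters of $\GL_n(2)$. The proof also calls on Bereczky's classification~\cite{Ber} of the overgroups of Singer cycles, Bell's calculation~\cite{Bell} of cohomology groups, and a computer check in degree~$13$.

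Our aim is to prove the whole result, and the conjecture with it, without any of these tools. We do keep the same starting point, a list of permutation groups which rests on the classification of finite simple groups. We also take some data on $\PSL_2(11)$ and the Mathieu groups from the ATLAS~\cite{ATLAS}. Characters appear only in six numerical sums, written out in full, which count the dessins for $\M_{12}$ and~$\M_{24}$.

In Section~\ref{sec:mon} we state the list of groups and count the planar dessins. In Section~\ref{sec:proj} we treat the projective groups. We identify an element of order $p$ with multiplication by some $\theta\in\F_{q^n}$, and try to write it as $xy$, where $y^2=1$ and $x^2+x+1$ vanishes on a hyperplane. For odd $n$ this condition leads to the recurrence
\[
\theta\,y(\theta^i)+y(\theta^{i-1})=-\theta^i,
\]
which both constructs $y$ and shows that it is unique.

Matrices of this shape have been used before. The closest work known to us is that of Gencheva, Genchev and Tabakov~\cite[\S2.3]{GGT}, who obtained such generators for $\SL_{11}(q)$ by expanding a characteristic polynomial and solving for ten parameters; Pellegrini~\cite[\S3]{Pel} used the same shape in dimension~$7$. Over $\mathbb C$ the eigenvalue multiplicities are those of Simpson's odd family of rigid triples~\cite{Sim} (see also~\cite[\S3.3]{Kos}), which explains why one should expect uniqueness. We use none of these results.

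In Section~\ref{sec:mod} we deal with $\PSL_2(p)$. In Sections~\ref{sec:p} and~\ref{sec:p+1} we go through the remaining groups of degrees $p$ and $p+1$, mostly by counting fixed points. The two parts of the main result are stated at the ends of these sections, as Theorems~\ref{th:p} and~\ref{th:p+1}.

\section{Monodromy groups and plane trees}\label{sec:mon}

We compose mappings from right to left. Elements $x,y$ of a group form a {\em $p$-pair\/} if $x$, $y$ and $z:=xy$ have orders $3$, $2$ and $p$. A dessin of type $(3,2,p)$ and degree $d$ is a conjugacy class of $p$-pairs in ${\rm S}_d$ for which the monodromy group $G=\langle x,y\rangle$ is transitive (see~\cite{LZ}). Its black vertices, white vertices and faces correspond to the cycles of $x$, $y$ and $z$. All our dessins will have this type, with $p$ prime and $d=p$ or $p+1$. Thus $z$ is a $p$-cycle and $G$ is primitive.

The centraliser of $z$ in ${\rm S}_d$ is $\langle z\rangle$, so that of $G$ is trivial. Hence our dessins have no non-trivial automorphisms. Moreover, if $N$ is the normaliser of $G$ in ${\rm S}_d$, each dessin with monodromy group $G$ corresponds to exactly $|N:G|$ classes of generating $p$-pairs under conjugation by $G$. The mirror image of a dessin is given by $(x^{-1},y)$, and $x^{-1}y$ is conjugate in $G$ to $z^{-1}$. A dessin is therefore chiral (not isomorphic to its mirror image) whenever $z$ and $z^{-1}$ are not conjugate in $N$.

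If $p\ge5$ then $3$, $2$ and $p$ are pairwise coprime, so $G$ is perfect and the following result applies.

\begin{theo}\label{th:list}
Let $p\ge5$ be prime, and let $G$ be a perfect primitive group of degree $d$ containing a $p$-cycle.
\begin{itemize}
\item[\rm(a)] If $d=p$ then $G$ is $\A_p$; or $\PSL_n(q)$ with $p=(q^n-1)/(q-1)$; or $\PSL_2(11)$, $\M_{11}$ or $\M_{23}$ with $p=11$, $11$ or $23$.
\item[\rm(b)] If $d=p+1$ then $G$ is $\A_{p+1}$; or $\PSL_2(p)$; or $\AGL_n(2)$ with $p=2^n-1$; or $\M_{11}$, $\M_{12}$ or $\M_{24}$ with $p=11$, $11$ or $23$.
\end{itemize}
The actions are the natural ones, apart from $\PSL_2(11)$ in degree $11$ and $\M_{11}$ in degree $12$.
\end{theo}

This is \cite[Theorem~1.2(1),(2)]{Jon14}, due to Feit, Jones and M\"uller, after omitting the groups with a non-trivial solvable quotient. (An affine degree $q^n=p+1$ forces $q=2$ or $n=1$.) The actions of $\PSL_n(q)$ on points and on hyperplanes give conjugate subgroups of ${\rm S}_p$, so we need only consider points. For $\PSL_2(11)$ in degree $11$, and for $\M_{12}$ and $\M_{24}$, we have $N=G$, and the elements of order $p$ form two mutually inverse classes~\cite{ATLAS}. All dessins with these three groups are therefore chiral.

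Let $\alpha$ and $\beta$ be the numbers of fixed points of $x$ and $y$. There are $(d+2\alpha)/3+(d+\beta)/2$ vertices, $d$ edges and $d-p+1$ faces, so by Euler's formula the genus $g\ge0$ satisfies
\begin{equation}\label{eq:genus}
12g=\begin{cases}p+6-4\alpha-3\beta&\text{if } d=p,\\ p+1-4\alpha-3\beta&\text{if } d=p+1.\end{cases}
\end{equation}
The next lemma extends counts made in~\cite{JZ} for $d=11$ and $14$. Here $C_k=\frac{1}{k+1}\binom{2k}{k}\ge2^{k-1}$ is the Catalan number. It counts the plane trees with $k$ trivalent vertices and $k+2$ leaves, one leaf being marked.

\begin{lemm}\label{le:trees}
Suppose that integers $\alpha,\beta\ge0$ give $g=0$ in~{\rm(\ref{eq:genus})}, and put $k=(d-\alpha)/3$. Then the number of dessins with these values of $\alpha$ and $\beta$ is
\[
\frac{C_k}{k+2}\binom{k+2}{\alpha}\quad\text{if } d=p\ge5,\qquad\qquad C_{k-1}\binom{k}{\alpha}\quad\text{if } d=p+1.
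\]
\end{lemm}

\begin{proof}
Suppress the white vertices of valency $2$. If $d=p$ there is one face, so the dessins are the plane trees with $k$ trivalent vertices, $\alpha$ black leaves and $\beta=k+2-\alpha$ white leaves. Having no automorphisms, each can be marked in $k+2$ distinct ways. If $d=p+1$ there is a second face, bounded by a loop. Deleting the loop turns its vertex into the marked leaf of a tree with $k-1$ trivalent vertices. Any $\alpha$ of the other $k=\alpha+\beta$ leaves may be black.
\end{proof}

\section{Projective groups of prime degree}\label{sec:proj}

In this section $p=(q^n-1)/(q-1)\ge5$ is prime, $q$ is the $e$-th power of a prime, and $G=\PSL_n(q)$. Then $n$ is prime, since each divisor $j$ of $n$ gives a divisor $(q^j-1)/(q-1)$ of $p$. Also $\gcd(n,q-1)=\gcd(p,q-1)=1$, so we can identify $G$ with both $\SL_n(q)$ and $\PGL_n(q)$. Its normaliser is $N={\rm P\Gamma L}_n(q)$, with $|N:G|=e$.

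Call a $p$-pair in $G$ {\em special\/} if the matrix $x^2+x+1$ has rank at most $1$.

\begin{theo}\label{th:proj}
Every $p$-pair in $G$ generates $G$. The special pairs yield exactly $(p-1)/(ne)$ dessins, which are mirror symmetric if $n=2$ and chiral otherwise. If $n\le3$ then every $p$-pair is special.
\end{theo}

Let $z\in G$ have order $p$. Since $p$ divides neither $q$ nor any $q^j-1$ with $0<j<n$, this matrix has an eigenvalue $\theta$ of order $p$ and of degree $n$ over $\F_q$. We can therefore identify $\F_q^n$ with the field $K=\F_{q^n}$ in such a way that $z$ is multiplication by $\theta$. Conversely, multiplication by any $\theta\in K$ of order $p$ has determinant $\theta^p=1$. Thus $G$ has $(p-1)/n$ classes of elements of order $p$, one for each minimal polynomial. As $z$ is irreducible, $\langle z\rangle$ permutes the $p$ points transitively, and likewise the $p$ hyperplanes.

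The main step is the following lemma, proved in the next two subsections.

\begin{lemm}\label{le:key}
There are special pairs with product $z$, and they are all conjugate under $\langle z\rangle$. If $n\le3$ then every $p$-pair with product $z$ is special.
\end{lemm}

\subsection{The case $n=2$}

Here $q=p-1$ is even. The elements of order $3$ in $G$ are those of trace $1$, and they satisfy $x^2+x+1=0$. An involution $y$ is a transvection, so after conjugating by a power of $z$ we have $y(1)=1$ and $y(\theta)=\theta+c$ with $0\ne c\in\F_q$. Then $x=zy$ has trace ${\rm tr}\,z+c$, so it has order $3$ if and only if $c={\rm tr}\,z+1$. This value is non-zero, since $z$ does not have order $3$. \hfill$\square$

\subsection{The case $n=2m+1$}\label{sec:odd}

Suppose that $(x,y)$ is a $p$-pair with product $z$. Since $n$ is odd, a quadratic polynomial annihilating a linear transformation of $K$ must split over $\F_q$, and the transformation then has an eigenspace of dimension greater than $m$. This applies to $y$. Now $x$ and $y$ have no common eigenvector, because $z$ is irreducible, so
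\begin{equation}\label{eq:eigen}
\text{every eigenspace of $x$ has dimension at most $m$.}
\end{equation}
In particular no quadratic polynomial annihilates $x$. If $n=3$ it follows that $x$ is similar to the companion matrix of $t^3-1$, so the pair is special.

\medskip\noindent{\bf Uniqueness.} For a special pair, $H=\ker(x^2+x+1)$ is an $x$-invariant hyperplane, by the preceding paragraph. Using the basis $\theta^{-m},\ldots,\theta^m$ of $K$, put
\[
V_j=\langle\theta^{-j},\ldots,\theta^j\rangle\quad(0\le j\le m),\qquad H_j=\langle\theta^{1-j},\ldots,\theta^j\rangle\quad(1\le j\le m).
\]
After conjugating by a power of $z$ we may assume that $H=H_m$. We make two observations.
\begin{itemize}
\item If $x$ preserves $H_j$ then $yH_j=z^{-1}H_j$, so the involution $y$ preserves $H_j\cap yH_j=V_{j-1}$.
\item If $y$ preserves $V_j$, where $1\le j<m$, then $xV_j=zV_j$, and $x$ preserves $V_j\cap xV_j=H_j$. Indeed, if $v=xw$ with $v,w\in V_j\subset H$, then $xv=-v-w\in V_j$.
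\end{itemize}
Applying these alternately, starting with $H_m$, we find that $y$ preserves $V_0=\F_q$. Hence $y(1)=\varepsilon=\pm1$.

On $H$ we have $x+x^{-1}=-1$, that is, $zy+yz^{-1}=-1$. Evaluating this at $\theta^i$ shows that the elements $b_i=y(\theta^i)$ satisfy
\begin{equation}\label{eq:rec}
b_0=\varepsilon,\qquad \theta b_i+b_{i-1}=-\theta^i\quad(1\le i\le m).
\end{equation}
By induction, (\ref{eq:rec}) implies that $b_i\in\pm\theta^{-i}+V_{i-1}$ for $i\ge1$, so that
\begin{equation}\label{eq:basis}
1,\ \theta,\ b_1,\ \theta^2,\ b_2,\ \ldots,\ \theta^m,\ b_m
\end{equation}
is a basis of $K$. The involution $y$ multiplies its first element by $\varepsilon$ and transposes each $\theta^i$ with $b_i$. The condition $\det y=1$ now gives $\varepsilon=(-1)^m$. This determines $y$, and with it $x$.

\medskip\noindent{\bf Existence.} Put $\varepsilon=(-1)^m$, define the $b_i$ by~(\ref{eq:rec}), and let $y$ act on the basis~(\ref{eq:basis}) as just described. Then $y$ is an involution in $G$, and $x=zy$ satisfies
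\[
x(b_{i-1})=\theta^i,\qquad x(\theta^i)=\theta b_i=-b_{i-1}-\theta^i\qquad(1\le i\le m).
\]
Thus $x$ acts on each of the $m$ planes $\langle b_{i-1},\theta^i\rangle$ as the companion matrix of $t^2+t+1$, which has determinant~$1$. The direct sum of these planes is a hyperplane, and since $\det x=1$ the action of $x$ on the quotient is trivial. Hence $x^3-1=(x^2+x+1)(x-1)=0$, and $(x,y)$ is a special pair. \hfill$\square$

\subsection{Generation and enumeration}

We can now prove Theorem~\ref{th:proj}. The subgroup $L\le G$ generated by a $p$-pair appears in Theorem~\ref{th:list}(a). If $L=\A_p$ then $L=G$. Since $11$ and $23$ do not have the form $(q^n-1)/(q-1)$ with $q$ a prime power, we may assume that $L=\PSL_{n'}(q')$. It is enough to show that $q'=q$, for then $n'=n$ and $|L|=|G|$.

If $n=2$ then only the identity fixes three points, so $n'=2$ and $q'=p-1=q$. If $n\ge3$, the stabiliser in $G$ of two points has two orbits on the others. The smaller consists of the remaining $q-1$ points on their line. The stabiliser in $L$ has at most two such orbits, so it has the same two, and again $q'=q$.

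By Lemma~\ref{le:key} the classes of special pairs in $G$ correspond to the $(p-1)/n$ classes of elements $z$. Dividing by $|N:G|=e$ gives the number of dessins.

If $n=2$ then $\theta^{-1}=\theta^q$, so $z$ is conjugate to $z^{-1}$, and by Lemma~\ref{le:key} each pair is conjugate to its mirror image. If $n$ is odd then so is $e$, since $q=s^2$ would give a factorisation $p=\frac{s^n-1}{s-1}\cdot\frac{s^n+1}{s+1}$. The automorphism group of the field $K$ then has odd order $ne$, so none of its elements inverts $\theta$. Hence $z$ and $z^{-1}$ are not conjugate in $N$, and the dessins are chiral. \hfill$\square$

\medskip

The cycle structures of a special pair can be read off from its eigenspaces. If $n=2$ then $q\equiv1$ mod~$(3)$, so $\alpha=2$ and $\beta=1$. If $n=2m+1$, write $[j]=(q^j-1)/(q-1)$. The construction and~(\ref{eq:eigen}) give
\[
\alpha=\begin{cases}[m]&\text{if } q\equiv0 \text{ mod } (3),\\ 1+2[m]&\text{if } q\equiv1 \text{ mod } (3),\\ 1&\text{if } q\equiv2 \text{ mod } (3),\end{cases}
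\qquad
\beta=\begin{cases}[m+1]&\text{if $q$ is even},\\ {[m+1]+[m]}&\text{if $q$ is odd}.\end{cases}
\]
By~(\ref{eq:genus}) the genus is $(p-5)/12$ for $n=2$. For $n=3$, where $q\not\equiv1$ mod~$(3)$, it is $(q-3)(q+1)/12$ or $q(q-2)/12$ as $q$ is odd or even. For $q=2$ it is $(2^{n-2}+1)/3-2^{m-1}$. We have thus recovered the dessins of \cite[Theorems~10.1, 10.3 and~10.11]{JZ}.

\begin{exam}\rm
The least degree outside those three families is $p=1093$, with $G=\PSL_7(3)$. Here we obtain $156$ dessins, with $\alpha=13$, $\beta=53$ and genus $74$.
\end{exam}

\section{The modular dessins}\label{sec:mod}

The following is a normalised form of the matrix calculation in~\cite[Theorem~11.1]{JZ}.

\begin{theo}\label{th:mod}
For each prime $p$, the generating $p$-pairs of\/ $\PSL_2(p)$ form a single orbit under $\PGL_2(p)$. In particular, exactly one dessin of degree $p+1$ has monodromy group $\PSL_2(p)$.
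\end{theo}

\begin{proof}
Conjugating in $\PGL_2(p)$, we may take $z(t)=t+1$. By transitivity $y$ moves $\infty$, and after conjugating by a translation it transposes $\infty$ and $0$. Then $y(t)=c/t$ for some $c\ne0$, and $x=zy$ sends $0\mapsto\infty\mapsto1\mapsto c+1$. Thus $x$ has order $3$ if and only if $c=-1$. The transformations $t+1$ and $-1/t$ are the standard generators of $\PSL_2(p)$.
\end{proof}

\section{Dessins of degree $p$}\label{sec:p}

There are no $p$-pairs in ${\rm S}_p$ for $p=2$ or $3$, so let $p\ge5$. It remains to consider the sporadic examples and the alternating groups in Theorem~\ref{th:list}(a).

\subsection{Sporadic examples}\label{sec:spor}

The cycle structures in~\cite{ATLAS} show that a $23$-pair in $\M_{23}$ would have $(\alpha,\beta)=(5,7)$. An $11$-pair in $\M_{11}$ has $(\alpha,\beta)=(3,4)$ in the transitive action of degree $12$. In both cases~(\ref{eq:genus}) gives $g<0$, so neither group is generated by a $p$-pair. This excludes $\M_{11}$ in both of its degrees. (The test is a standard one, see~\cite{Ree}; for these groups see also~\cite{Con,Wol}.)

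By Theorem~\ref{th:mod}, the group $\PSL_2(11)$ has two classes of generating $11$-pairs. In degree $11$ we have $N=G$, so they give two dessins, forming a chiral pair.

\subsection{Alternating groups}

Since $\A_5=\PSL_2(4)$, Theorem~\ref{th:proj} gives one dessin for $p=5$.

Let $p=7$ or $11$. As $\beta$ is odd and $\alpha\equiv p$ mod~$(3)$, equation~(\ref{eq:genus}) forces $g=0$, with $(\alpha,\beta)=(1,3)$ or $(2,3)$. By Lemma~\ref{le:trees} there are two dessins of degree $7$ and ten of degree $11$. Theorem~\ref{th:proj} supplies two dessins with group $\PSL_3(2)$, so $\A_7$ does not occur. The ten dessins of degree $11$ are Klein's. Two have group $\PSL_2(11)$, so the other eight have group $\A_{11}$.

For $p\ge13$ write $p=4k+2-\beta$ with $\beta=1$ or $3$, and put $\alpha=k+2-\beta\ge4$. Lemma~\ref{le:trees} gives at least $C_k$ planar dessins, and we claim that each has group $\A_p$. Only the projective groups need to be excluded. If $n=2$, a non-identity element fixes at most two points, whereas $\alpha\ge4$. If $n=2m+1$, an involution fixes at least $1+q+\cdots+q^m$ points. This exceeds $3\ge\beta$ unless $(n,q)=(3,2)$, that is, unless $p=7$.

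\subsection{Summary}

Together with Theorem~\ref{th:proj}, this proves the first part of the main result.

\begin{theo}\label{th:p}
Let $p$ be prime. A permutation group $G$ is the monodromy group of a dessin of type $(3,2,p)$ and degree $p$ if and only if $p\ge5$ and $G$ is one of the following:
\begin{itemize}
\item[\rm(a)] $\A_p$, where $p\ne7$;
\item[\rm(b)] $\PSL_2(11)$, acting on the cosets of a subgroup $\A_5$, where $p=11$;
\item[\rm(c)] $\PSL_n(q)=\SL_n(q)$, acting on points or hyperplanes, where $p=(q^n-1)/(q-1)$ and $n$ is prime.
\end{itemize}
In {\rm(a)} there is one dessin for $p=5$, there are eight for $p=11$, and there are at least $2^{(p-5)/4}$ planar dessins for $p\ge13$. In {\rm(b)} there is one chiral pair. In {\rm(c)}, if $q$ is the $e$-th power of a prime, there are at least $(p-1)/(ne)$ dessins, and exactly this many when $n\le3$.
\end{theo}

\section{Dessins of degree $p+1$}\label{sec:p+1}

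For $p=2,3,5,7$, equation~(\ref{eq:genus}) forces $g=0$, with $(\alpha,\beta)=(0,1),(1,0),(0,2),(2,0)$ respectively. In each case Lemma~\ref{le:trees} gives just one dessin, which must be that of Theorem~\ref{th:mod}. In particular $\A_6$, $\A_8$ and $\AGL_3(2)$ do not occur, while $\A_4=\PSL_2(3)$ does. From now on let $p\ge11$. Of the groups in Theorem~\ref{th:list}(b), we have already dealt with $\PSL_2(p)$ and $\M_{11}$.

\subsection{Affine groups}

Let $p=2^n-1$, so that $n\ge5$, and take the generators $x,y$ of $\GL_n(2)$ constructed in Section~\ref{sec:odd}. As in~\cite{JZ} we modify $y$ by a translation, putting $y'(v)=y(v)+1$ for $v\in K$. Since $y$ fixes $1$ and permutes the rest of the basis~(\ref{eq:basis}), the map $y'$ is an involution which changes the first coordinate of every vector. It thus has no fixed points. The product $xy':v\mapsto\theta v+\theta$ has a fixed point, since $\theta\ne1$, so it is conjugate by a translation to the $p$-cycle $z$.

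Hence $(x,y')$ is a $p$-pair generating a transitive subgroup of $\AGL_n(2)$. This subgroup maps onto $\GL_n(2)$, so its order is at least $2^{n(n-1)}>2^{3n}>|\PSL_2(p)|$. By Theorem~\ref{th:list}(b) it is $\AGL_n(2)$.

The dessin has $(\alpha,\beta)=(2,0)$, as in~\cite[Theorem~12.2]{JZ}. By~(\ref{eq:genus}) its genus is $(p-7)/12$, rather than the value $(p+5)/12$ given there.

\subsection{Alternating groups}

For $p=11$, Lemma~\ref{le:trees} gives five dessins with $(\alpha,\beta)=(0,4)$. As five is odd, one of them is mirror symmetric, so its group is not $\M_{12}$. It is not $\PSL_2(11)$ either, since $\beta>2$, so it is $\A_{12}$. For $p=13$ there are $30$ dessins with $(\alpha,\beta)=(2,2)$. At most one has group $\PSL_2(13)$, and the rest have group $\A_{14}$.

For $p\ge17$ we follow~\cite{JZ} in taking $\alpha=3$ or $5$, with $p+1=3k+\alpha$. Then $k\ge5$, so $\beta=k-\alpha\ge0$, and there are at least $C_{k-1}$ planar dessins. The number of fixed points of an element of order $3$ is at most $2$ in $\PSL_2(p)$, is $0$ or a power of $2$ in $\AGL_n(2)$, and is $0$ or $6$ in $\M_{24}$. All these dessins therefore have group $\A_{p+1}$.

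\subsection{Mathieu groups}

Let $G=\M_{12}$ or $\M_{24}$, of order $95\,040$ or $244\,823\,040$, and fix $z\in G$ of order $p$. There are two classes of elements of order $3$ and two of order $2$, distinguished by their numbers of fixed points. By~(\ref{eq:genus}) a generating pair cannot have $(\alpha,\beta)=(3,4)$ in $\M_{12}$ or $(6,8)$ in $\M_{24}$. This leaves three choices of classes in each group.

By Frobenius's formula~\cite{Fro}, the number of pairs with product $z$, taken from the classes of $x$ and $y$, is
\[
\frac{|G|}{|C_G(x)|\,|C_G(y)|}\sum_\chi\frac{\chi(x)\chi(y)\overline{\chi(z)}}{\chi(1)},
\]
where $\chi$ runs over the irreducible characters of $G$. The table below, taken from~\cite{ATLAS}, shows the centraliser orders and all the characters which contribute, labelled by their degrees. An asterisk marks a complex conjugate pair, for which the entry in the last row is the sum of the two values.

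\begin{center}\small
\setlength{\tabcolsep}{3.5pt}
$\begin{array}{c|r|rrrr}
\M_{12}&|C_G|&1&16^*&45&144\\ \hline
\alpha=3&54&1&-2&0&0\\
\alpha=0&36&1&1&3&-3\\
\beta=4&192&1&0&-3&0\\
\beta=0&240&1&4&5&4\\
z&11&1&-1&1&1
\end{array}$

\medskip

$\begin{array}{c|r|rrrrrrrr}
\M_{24}&|C_G|&1&45^*&231^*&252&770^*&990^*&3520&5544\\ \hline
\alpha=6&1080&1&0&-3&9&5&0&10&9\\
\alpha=0&504&1&3&0&0&-7&3&-8&0\\
\beta=8&21504&1&-3&7&28&-14&-18&64&-56\\
\beta=0&7680&1&5&-9&12&10&-10&0&24\\
z&23&1&-2&2&-1&-1&2&1&1
\end{array}$
\end{center}

For $(\alpha,\beta)=(3,0),(0,4),(0,0)$ in $\M_{12}$ the formula gives
\[
\tfrac{22}{3}\bigl(1+\tfrac12\bigr)=\tfrac{55}{4}\bigl(1-\tfrac15\bigr)=11\bigl(1-\tfrac14+\tfrac13-\tfrac1{12}\bigr)=11,
\]
and for $(6,0),(0,8),(0,0)$ in $\M_{24}$ it gives
\[
\tfrac{1771}{60}\bigl(1+\tfrac{18}{77}-\tfrac37-\tfrac5{77}+\tfrac3{77}\bigr)
=\tfrac{1265}{56}\bigl(1+\tfrac25-\tfrac7{55}-\tfrac6{55}-\tfrac8{55}\bigr)
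=\tfrac{253}{4}\bigl(1-\tfrac23+\tfrac1{11}-\tfrac2{33}\bigr)=23.
\]
In every case there are $p$ pairs, and they form one orbit of $\langle z\rangle$, which acts freely on them.

Now $G$ contains $\PSL_2(p)$ in its natural action~\cite{ATLAS}, and by Sylow's theorem we may assume that this subgroup contains $z$. Its point stabilisers have order coprime to $6$, so by Theorem~\ref{th:mod} it contains the orbit with $\alpha=\beta=0$. In each of the other two orbits, one generator has no fixed points and the other has more than two. Such a pair generates a transitive subgroup other than $\PSL_2(p)$. By Theorem~\ref{th:list}(b) and Section~\ref{sec:spor}, this subgroup is $G$. Since there are two classes of elements $z$, and $N=G$, we obtain exactly four dessins, all chiral.

\subsection{Summary}

This completes the second part of the main result.

\begin{theo}\label{th:p+1}
Let $p$ be prime. A permutation group $G$ is the monodromy group of a dessin of type $(3,2,p)$ and degree $p+1$ if and only if it is one of the following, acting naturally:
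\begin{itemize}
\item[\rm(a)] $\A_{p+1}$, where $p=3$ or $p\ge11$;
\item[\rm(b)] $\PSL_2(p)$;
\item[\rm(c)] $\AGL_n(2)$, where $p=2^n-1\ge31$;
\item[\rm(d)] $\M_{12}$ or $\M_{24}$, where $p=11$ or $23$.
\end{itemize}
In {\rm(a)} there are at least $2^{(p-10)/3}$ planar dessins for $p\ge17$. In {\rm(b)} the dessin is unique. Each group in {\rm(d)} gives exactly two chiral pairs.
\end{theo}

\end{document}
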